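\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lg}{L^{\gamma}_{\omega}}
\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the Schauder estimate for SPDEs]
{A short proof of the Schauder estimate for stochastic PDEs}
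\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Du and Liu on parabolic stochastic
PDEs with random coefficients in $L^\ga(\Omega)$-valued H\"older spaces.
The Schauder estimate is derived from one weighted energy inequality for a
single frequency block of the solution. The proof uses no auxiliary boundary
value problems and no earlier regularity theory.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{chief}
\md u=(Lu+f)\vd t+(\Lambda^k u+g^k)\vd w^k_t,\qquad u(\cdot,0)=0,
\end{equation}
in $\Q_T=\R^n\times(0,T)$, where
\[
L=a^{ij}D_{ij}+b^iD_i+c,\qquad \Lambda^k=\si^{ik}D_i+\nu^k .
\]
Repeated indices are summed, and $w^1,w^2,\dots$ are independent Wiener
processes on a complete filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. All random fields are
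predictable, jointly with $x$, and are identified with their modifications.
The fields $\si^i,\nu,g$ are $\ell^2$-valued and the others are real. We
assume that $a^{ij}=a^{ji}$ and that, for some $\lambda>0$,
\begin{equation}\label{parab}
(2a^{ij}-\si^{ik}\si^{jk})\xi_i\xi_j\ge\lambda|\xi|^2
\quad\text{on }\Q_T\times\Omega,\text{ for all }\xi\in\R^n.
\end{equation}

After developing the $L^p$-theory of \eqref{chief}, Krylov \cite{Kr} asked for
a sharp $C^{2+\al}$-theory. Rozovskii \cite{Ro} and Mikulevicius \cite{Mi}
obtained H\"older estimates when $a$ is deterministic and $\si=0$. The general
case was settled by Du and Liu, in the note \cite{DL1} and with full details
in \cite{DL2}. Our aim is to give a simpler proof of their result, and we begin
by recalling its setting.

Fix $\al\in(0,1)$ and $\ga\in[2,\infty)$. We write
$\|\xi\|=(\E|\xi|^\ga)^{1/\ga}$ for the norm of $\Lg=L^\ga(\Omega)$, whether
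$\xi$ is scalar or vector-valued.

\begin{definition}
A \emph{quasi-classical solution} of \eqref{chief} is a random field $u$ such that
\begin{enumerate}
\item the map $u(\cdot,t):\R^n\to\Lg$ is twice strongly differentiable for every $t$;
\item for every $(x,t)\in\Q_T$, almost surely,
\[
u(x,t)=\int_0^t(Lu+f)(x,s)\vd s+\int_0^t(\Lambda^ku+g^k)(x,s)\vd w^k_s .
\]
\end{enumerate}
\end{definition}

For an $m$ times continuously differentiable map $h:\R^n\to\Lg$, put
\[
|h|_m=\max_{j\le m}\sup_x\|D^jh(x)\|,\qquad
[h]_\al=\sup_{x\ne y}\frac{\|h(x)-h(y)\|}{|x-y|^\al},
\]
and $|h|_{m+\al}=|h|_m+[D^mh]_\al$. For $\mu=m$ or $m+\al$, the space
$C^\mu_x=C^\mu_x(\Q_T;\Lg)$ consists of the random fields $u$ with
\[
|u|_{\mu;\Q_T}:=\sup_{0<t<T}|u(t)|_\mu<\infty,\qquad u(t):=u(\cdot,t).
\]
No continuity in $t$ is required here. The space
$C^{2+\al,\al/2}_{x,t}(\Q_T;\Lg)$ consists of those $u\in C^2_x$ for which
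\[
|u|_{(2+\al,\al/2);\Q_T}:=|u|_{2;\Q_T}
+\sup_{(x,t)\ne(y,s)}
\frac{\|D^2u(x,t)-D^2u(y,s)\|}{(|x-y|+|t-s|^{1/2})^\al}<\infty .
\]
Norms on subcylinders are defined in the same way.

\begin{theorem}[Du--Liu]\label{thm1}
Suppose that \eqref{parab} holds and that, for all $(t,\omega)$, the
$C^\al(\R^n)$-norms of $a^{ij},b^i,c,\si^i,D\si^i,\nu,D\nu$ are at most $K$.
Then for every $f\in C^\al_x(\Q_T;\Lg)$ and $g\in C^{1+\al}_x(\Q_T;\Lg)$,
problem \eqref{chief} has exactly one quasi-classical solution in
$C^{2+\al,\al/2}_{x,t}(\Q_T;\Lg)$.
\end{theorem}

The accompanying Schauder estimate reads as follows.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $u$ be a quasi-classical solution of
\eqref{chief} that belongs to $C^2_x(B\times(0,T);\Lg)$ for every ball $B$.
Suppose that, for some $N>0$,
\begin{equation}\label{growth}
\sup_{0<t<T}\int_{\R^n}\me^{-N|x|}\|u(x,t)\|\vd x<\infty .
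\end{equation}
Then, with $C=C(n,\lambda,\ga,\al,K)$,
\begin{equation}\label{schauder}
|u|_{(2+\al,\al/2);\Q_T}\le C\me^{CT}\bigl(|f|_{\al;\Q_T}+|g|_{1+\al;\Q_T}\bigr).
\end{equation}
\end{theorem}

The statement of this estimate in \cite{DL1} contains no growth condition.
Some such condition is necessary, because Tychonoff's nonzero solution of the
heat equation with zero initial value \cite{Ty} violates \eqref{schauder}.
The proof in \cite{DL1} implicitly assumes that
$\sup_{y,t}\int_{|x-y|<1}\E|u(x,t)|^\ga\vd x$ is finite, and this implies
\eqref{growth}.

The only earlier proof of Theorem \ref{thm1} known to us is that of
\cite{DL1,DL2}, which adapts a perturbation scheme of Wang \cite{Wa}. It
solves stochastic Dirichlet problems in a sequence of shrinking cylinders,
compares the solutions through higher-order local estimates and Sobolev
embedding, and identifies their limit. Variable coefficients are then handled
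by localisation to small balls, and long times by induction.

We replace this by one computation, Lemma \ref{block}. It\^o's formula is
applied to $|v|^\ga$, where $v$ is a frequency block of $u$, and the result is
integrated against a slowly varying weight. Since $v$ has no low frequencies,
the dissipation supplied by \eqref{parab} controls the energy itself. Since
$v$ has no high frequencies, the energy controls the derivatives of $v$ at a
point. The lemma needs H\"older continuity of the data at that point only, so
the coefficients can be frozen there without a cut-off or a smallness
condition. Apart from elementary analysis, we use It\^o's formula and the
Burkholder--Davis--Gundy inequality.

The ingredients have precedents. The use of It\^o's formula for $|v|^\ga$ is
standard in the $L^p$-theory \cite{Kr}. Claim \ref{gap} is a weighted form of
an inequality of Danchin and Planchon \cite{Da,Pl}, and its proof by
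integration by parts comes from that work. Smoothing an equation frozen at one
point goes back to Trudinger \cite{Tr}; see \cite{HWZ} for a Littlewood--Paley
version. Zhao \cite{Zh} used frequency blocks and kernel bounds to prove
$\Lg$-valued Schauder estimates for random PDEs without a stochastic integral.

Two recent papers are closest in method. Li, Tang and Ye \cite{LTY} apply a
weighted It\^o identity to frequency blocks of \emph{backward} equations, and
combine it with heat kernel bounds and conditional energy norms. Tang and Ye
\cite{TY} treat forward equations on the torus by frequency blocks, an explicit
solution formula and localisation. They estimate a stronger norm under stronger
hypotheses, and they rely on Theorem \ref{thm1} for existence. The point of the
present note is that the weighted $L^\ga$ energy inequality alone gives the
sharp estimate \eqref{schauder}.

Section \ref{s2} proves \eqref{schauder} for $u\in C^2_x$. Section \ref{s3}
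deduces both theorems.

\section{Schauder estimates}\label{s2}

In this section, constants depend only on $n,\lambda,\ga,\al$ and $K$.
We first record some standard facts. Let $\md X=F\vd t+G^k\vd w^k_t$ and
$X_0=0$, with $\|F_t\|$ and $\|G_t\|$ bounded. The Burkholder--Davis--Gundy
and Minkowski inequalities, and It\^o's formula, give
\begin{gather}
\|X_t-X_s\|\le\int_s^t\|F_\tau\|\vd\tau
+C\Bigl(\int_s^t\|G_\tau\|^2\vd\tau\Bigr)^{1/2},\label{bdg}\\
\E|X_t|^\ga=\int_0^t\E\Bigl[\ga|X|^{\ga-2}XF
+\frac{\ga(\ga-1)}2|X|^{\ga-2}|G|^2\Bigr]\vd\tau.\label{ito}
\end{gather}
The It\^o integral is a bounded linear operator on square integrable
predictable processes, so it commutes with Bochner integrals. In particular,
an equation whose terms are bounded in $\Lg$ may be convolved in $x$ with a
Schwartz function. Pointwise $\Lg$-limits of random fields, such as strong
derivatives, are always taken in their predictable versions.

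For a Schwartz function $\kappa$ and $r>0$, let
$\kappa_r=r^{-n}\kappa(\cdot/r)$. If $\int\kappa=1$, then subtracting $h(x)$
under the convolution integral gives
\begin{equation}\label{moll}
|h-\kappa_r*h|_0\le Cr^\al[h]_\al,\qquad
|D^m(\kappa_r*h)|_0\le Cr^{\al-m}[h]_\al\quad(m=1,2),
\end{equation}
for each fixed $\kappa$. Writing $h=(h-\kappa_r*h)+\kappa_r*h$, and putting the
derivatives of the last term on $\kappa_r$, we also get
\begin{equation}\label{interp}
|h|_2\le Cr^\al|h|_{2+\al}
+Cr^{-2}\min\Bigl\{|h|_0,\ r^{-n}\!\int\|h(x)\|\vd x\Bigr\},\qquad 0<r\le1.
\end{equation}

Fix a real Schwartz function $\chi$ whose Fourier transform has compact support
and equals $1$ near the origin, and put $\psi=\chi-\chi_2$. Then $\hat\psi$ is
supported in an annulus, so $\psi$ annihilates polynomials. Choose a real even
$\vartheta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on this annulus, and
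define a real Schwartz vector field $\Gamma$ by
$\hat\Gamma(\xi)=-\mathrm i\,\xi|\xi|^{-2}\vartheta(\xi)$. Then
\begin{equation}\label{repro}
\psi=\dv(\Gamma*\psi).
\end{equation}

We start with the model problem
\begin{equation}\label{model}
\md u=(a^{ij}D_{ij}u+f)\vd t+(\si^{ik}D_iu+g^k)\vd w^k_t,\qquad u(\cdot,0)=0,
\end{equation}
in which $a^{ij}$ and $\si^i$ depend on $(t,\omega)$ only, are bounded by $K$,
and satisfy \eqref{parab}.

\begin{lemma}\label{block}
Let $u\in C^2_x$ solve \eqref{model} with $f\in C^0_x$ and $g\in C^1_x$.
Suppose that, for all $x\in\R^n$ and $t\le\tau$,
\begin{equation}\label{point}
\|f(x,t)-f(0,t)\|+\|Dg(x,t)-Dg(0,t)\|\le M|x|^\al .
\end{equation}
Then for all $r>0$,
\[
\|D^m(\psi_r*u)(0,\tau)\|\le CMr^{2+\al-m},\qquad m=2,3.
\]
\end{lemma}

\begin{proof}
Let $v,F,G$ be the values at $(rx,t)$ of
\[
r^{-2-\al}\psi_r*u,\qquad r^{-\al}\psi_r*f,\qquad r^{-1-\al}\psi_r*g,
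\]
respectively, regarded as functions of $(x,t)$. We have to show that
$\|D^mv(0,\tau)\|\le CM$. By \eqref{model},
\begin{equation}\label{veq}
\md v=r^{-2}(a^{ij}D_{ij}v+F)\vd t+r^{-1}(\si^{ik}D_iv+G^k)\vd w^k_t,
\qquad v(\cdot,0)=0.
\end{equation}
Subtracting $f(0,t)$ from $f$, and $g(0,t)+x\cdot Dg(0,t)$ from $g$, does not
change $F$ or $G$. Hence \eqref{point} gives
\begin{equation}\label{FG}
\|F(x,t)\|+\|G(x,t)\|\le CM(1+|x|)^2,\qquad t\le\tau.
\end{equation}

Let $q=n+1+2\ga$ and $\phi(x)=(1+\eps|x|)^{-q}$, where $\eps\in(0,1]$ will be
chosen below. This weight satisfies
\begin{equation}\label{weight}
|D\phi|\le q\eps\phi,\qquad \phi(x+z)\le(1+|z|)^q\phi(x).
\end{equation}
Write $\langle h\rangle=\E\int h\phi\vd x$, and define three functions of $t$:
\[
E=\av{|v|^\ga},\qquad I=\av{|v|^{\ga-2}|Dv|^2},\qquad R=\av{|F|^\ga+|G|^\ga}.
\]
For each $t$, the field $v$ is the convolution of $\psi$ with a field bounded
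in $\Lg$. So it is almost surely smooth in $x$, and all its derivatives lie in
$L^\ga(\phi\vd x\vd\mathbb P)$. Since $s\mapsto|s|^{\ga-2}s$ is $C^1$, this
justifies the two integrations by parts below. Until $\eps$ is fixed, constants
do not depend on it.

\begin{claim}\label{gap}
If $\eps$ is small enough, then $E\le CI$.
\end{claim}

Put $V=\Gamma*v$, so that $v=\dv V$ by \eqref{repro}. Minkowski's inequality
and \eqref{weight} give
\[
\av{|V|^\ga}^{1/\ga}\le E^{1/\ga}\int|\Gamma(z)|(1+|z|)^{q/\ga}\vd z=CE^{1/\ga}.
\]
Integrating by parts and using H\"older's inequality, we obtain
\begin{align*}
E=\av{|v|^{\ga-2}v\dv V}
&\le(\ga-1)\av{|v|^{\ga-2}|Dv||V|}+q\eps\av{|v|^{\ga-1}|V|}\\
&\le CI^{1/2}E^{1/2}+C\eps E.
\end{align*}
The claim follows once $C\eps\le1/2$.

\begin{claim}\label{energy}
For a suitable $\eps=\eps(n,\lambda,\ga,K)$, we have $E(\tau)\le CM^\ga$.
\end{claim}

Apply \eqref{ito} to \eqref{veq} at each $x$, and integrate against $\phi$.
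This shows that $E$ is absolutely continuous, that $E(0)=0$, and that for
almost every $t$,
\[
r^2E'=\ga\av{|v|^{\ga-2}v\,(a^{ij}D_{ij}v+F)}
+\frac{\ga(\ga-1)}2\av{|v|^{\ga-2}|\si^iD_iv+G|^2}.
\]
Integrate by parts in the term containing $D_{ij}v$. The terms quadratic in
$Dv$ then add up to
\[
-\frac{\ga(\ga-1)}2\av{|v|^{\ga-2}(2a^{ij}-\si^{ik}\si^{jk})D_iv\,D_jv}
\le-\lambda I.
\]
By \eqref{weight}, H\"older's inequality and Claim \ref{gap}, it follows that
\begin{align*}
r^2E'&\le-\lambda I+C\av{|v|^{\ga-1}(\eps|Dv|+|F|)+|v|^{\ga-2}(|Dv||G|+|G|^2)}\\
&\le-\lambda I+C\eps I+CI^{1-1/\ga}R^{1/\ga}+CI^{1-2/\ga}R^{2/\ga}.
\end{align*}
Now fix $\eps$ so that Claim \ref{gap} holds and $C\eps\le\lambda/4$. By
\eqref{FG} and the choice of $q$, we have $R\le CM^\ga$ for $t\le\tau$. Young's
inequality and Claim \ref{gap} therefore yield
\[
r^2E'\le-\tfrac12\lambda I+CR\le-c_0E+CM^\ga
\]
with $c_0>0$. Since $E(0)=0$, we get $E(\tau)\le CM^\ga/c_0$ for every $r$.
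This proves Claim \ref{energy}.

Finally, $D^mv=(D^m\dv\Gamma)*v$. The kernel is a Schwartz function and
$1/\phi$ grows polynomially, so Minkowski's and H\"older's inequalities give
\[
\|D^mv(0,\tau)\|\le\int|D^m\dv\Gamma(-x)|\,\|v(x,\tau)\|\vd x
\le CE(\tau)^{1/\ga}\le CM.\qedhere
\]
\end{proof}

We now pass to the general equation.

\begin{proposition}\label{apriori}
In the setting of Theorem \ref{thm1}, every quasi-classical solution
$u\in C^2_x(\Q_T;\Lg)$ of \eqref{chief} satisfies \eqref{schauder}.
\end{proposition}

\begin{proof}
Put
\[
A=|f|_{\al;\Q_T}+|g|_{1+\al;\Q_T},\qquad M(\tau)=A+\sup_{t\le\tau}|u(t)|_2 .
\]
The function $M$ is bounded and nondecreasing on $(0,T)$.

\smallskip
\emph{Step 1: regularity in space.}
The field $u$ solves \eqref{model} with the coefficients
$\bar a=a(0,t)$, $\bar\si=\si(0,t)$ and the free terms
\[
\tilde f=(a^{ij}-\bar a^{ij})D_{ij}u+\{b^iD_iu+cu+f\},\qquad
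\tilde g=(\si^i-\bar\si^i)D_iu+\nu u+g .
\]
Here
\[
D_j\tilde g=(\si^i-\bar\si^i)D_{ij}u+\{D_j\si^i\,D_iu+D_j(\nu u)+D_jg\}.
\]
Let $t\le\tau$. The two expressions in braces involve no second derivatives of
$u$, and their $|\cdot|_\al$-norms are at most $CM(\tau)$. The two terms
containing $D_{ij}u$ vanish at $x=0$, and their $\Lg$-norms are at most
$CM(\tau)|x|^\al$. Thus $\tilde f$ and $\tilde g$ satisfy \eqref{point} with
the constant $CM(\tau)$. Any point can serve as the origin, so Lemma
\ref{block} gives
\[
|\psi_r*D^2u(\tau)|_0+r\,|D(\psi_r*D^2u(\tau))|_0\le CM(\tau)\,r^\al,
\qquad r>0.
\]

We have $\psi_r=\chi_r-\chi_{2r}$. At each point, $\chi_r*D^2u$ tends to $D^2u$
as $r\to0$, because $D^2u$ is bounded and continuous in $x$. It tends to $0$ as
$r\to\infty$, because $u$ is bounded. Hence $D^2u=\sum_r\psi_r*D^2u$, where $r$
runs over all integer powers of $2$, and
\[
\|D^2u(x,\tau)-D^2u(y,\tau)\|
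\le CM(\tau)\sum_r r^\al\min\Bigl\{1,\frac{|x-y|}r\Bigr\}
\le CM(\tau)|x-y|^\al .
\]
We have proved that
\begin{equation}\label{space}
|u(\tau)|_{2+\al}\le CM(\tau),\qquad 0<\tau<T.
\end{equation}

\smallskip
\emph{Step 2: the bound for $M$.}
By \eqref{space} and \eqref{interp} with a small fixed $r$,
\[
M(\tau)\le CA+C\sup_{t\le\tau}|u(t)|_0 .
\]
Applying \eqref{ito} and H\"older's inequality to $u(x,\cdot)$ gives
$\E|u(x,t)|^\ga\le C\int_0^tM(s)^\ga\vd s$. Therefore
\[
M(\tau)^\ga\le CA^\ga+C\int_0^\tau M(s)^\ga\vd s,
\]
and $M\le C\me^{CT}A$ by Gronwall's lemma. Together with \eqref{space}, this
shows that
\[
H:=|u|_{2+\al;\Q_T}+|Lu+f|_{\al;\Q_T}+|\Lambda u+g|_{1+\al;\Q_T}\le C\me^{CT}A.
\]

\smallskip
\emph{Step 3: regularity in time.}
Let $s<t$ and $r=\sqrt{t-s}$. Convolve \eqref{chief} with $D^2\chi_r$. By
\eqref{moll}, applied to $Lu+f$ and to $D(\Lambda u+g)$, the drift and the
noise coefficient of the resulting equation are bounded in $\Lg$ by
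$CHr^{\al-2}$ and $CHr^{\al-1}$. So \eqref{bdg} gives
\[
|\chi_r*D^2u(t)-\chi_r*D^2u(s)|_0
\le CH\bigl(r^2\cdot r^{\al-2}+r\cdot r^{\al-1}\bigr)\le CHr^\al .
\]
By \eqref{moll}, removing $\chi_r$ costs at most another $CHr^\al$. Hence
\[
|D^2u(t)-D^2u(s)|_0\le CH|t-s|^{\al/2},
\]
which completes the proof of \eqref{schauder}.
\end{proof}

\section{Solvability}\label{s3}

From now on, constants may also depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{apriori}, a solution in $C^2_x$ is unique and belongs to
$C^{2+\al,\al/2}_{x,t}$. It remains to find one.

Suppose first that $L=\Delta$ and $\Lambda=0$. Let $P_th=p_{\sqrt t}*h$, where
$p(x)=(4\pi)^{-n/2}\me^{-|x|^2/4}$, and put
\[
u(t)=\int_0^tP_{t-s}f(s)\vd s+\int_0^tP_{t-s}g^k(s)\vd w^k_s .
\]
This field is adapted and $\Lg$-continuous in $(x,t)$, so it has a predictable
version. With $A$ as above, \eqref{moll} gives
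\[
|P_\tau f(s)|_2\le CA\,\tau^{\al/2-1},\qquad
|P_\tau g(s)|_2\le CA\,\tau^{(\al-1)/2},\qquad 0<\tau<T.
\]
The first bound is integrable in $\tau$ and the second is square integrable.
By \eqref{bdg} and dominated convergence, we may differentiate twice in $x$
under both integrals, and $u\in C^2_x$. The same bounds allow us to exchange
the order of integration in $\int_0^t\Delta u(\tau)\vd\tau$. Since
$\int_s^t\Delta P_{\tau-s}h\vd\tau=P_{t-s}h-h$, we obtain
\[
\int_0^t\Delta u(\tau)\vd\tau=u(t)-\int_0^tf(s)\vd s-\int_0^tg^k(s)\vd w^k_s .
\]
Thus $u$ is a solution.

For the general case we use the method of continuity. For $\theta\in[0,1]$, the
operators $(1-\theta)\Delta+\theta L$ and $\theta\Lambda$ satisfy the
hypotheses of the theorem, with $\min\{\lambda,2\}$ and $K+1$ in place of
$\lambda$ and $K$. Suppose that, for some $\theta$, the corresponding problem
is solvable in $C^2_x$ for all $f\in C^\al_x$ and $g\in C^{1+\al}_x$. For $z$
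in the Banach space $C^{2+\al}_x$, let $\Phi z$ be its solution with the free
terms
\[
f+\delta(L-\Delta)z,\qquad g+\delta\Lambda z .
\]
By Proposition \ref{apriori}, $\Phi$ maps $C^{2+\al}_x$ to itself with
Lipschitz constant at most $C\delta$, where $C$ does not depend on $\theta$.
If $C\delta<1$, it has a fixed point, which solves the problem with parameter
$\theta+\delta$. Starting from $\theta=0$, we reach $\theta=1$ in finitely many
steps.
\end{proof}

The last proof is a routine localisation. It is needed only to include
solutions that are not known in advance to be bounded.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u^*$ be the solution given by Theorem \ref{thm1}. It satisfies
\eqref{schauder}, so it suffices to show that $u=u^*$. Here constants may
depend on $N$ as well. Put
\[
z=\eta\,(u-u^*),\qquad \eta(x)=\exp\bigl(-N\sqrt{1+|x|^2}\,\bigr).
\]
By \eqref{growth}, $S:=\sup_t\int\|z(x,t)\|\vd x$ is finite. All derivatives of
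$\log\eta$ of positive order are bounded. Hence $z$ solves a problem of the form
\eqref{chief} with $f=0$, $g=0$, the same $a$ and $\si$, and new coefficients
$b,c,\nu$ that satisfy the hypotheses with a larger $K$. We show that
$z\in C^2_x(\Q_T;\Lg)$; Proposition \ref{apriori} then gives $z=0$.

Fix $y\in\R^n$. For $l\ge0$, let $B_l$ be the ball with centre $y$ and radius
$2-2^{-l}$, and put $m_l=|z|_{2;B_l\times(0,T)}$. This sequence is bounded.
Take $\zeta\in C_c^\infty(B_{l+1})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_l$,
and $|\zeta|_3\le C8^l$. The field $\zeta z\in C^2_x$ solves the same equation
as $z$, but with the free terms
\[
-2a^{ij}D_i\zeta\,D_jz-(a^{ij}D_{ij}\zeta+b^iD_i\zeta)z
\qquad\text{and}\qquad -\si^iD_i\zeta\,z .
\]
Proposition \ref{apriori} gives $|\zeta z|_{2+\al;\Q_T}\le C8^lm_{l+1}$.
Apply \eqref{interp} to $\zeta z$ with $r^\al=\delta8^{-l}$, where
$\delta\in(0,1)$. With $\rho=8^{(n+2)/\al}$, this yields
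\[
m_l\le C\delta\,m_{l+1}+C_\delta\,\rho^lS .
\]
Choose $\delta$ so that $C\delta\le1/(2\rho)$. Iteration gives
$m_0\le(2\rho)^{-l}m_l+2C_\delta S$ for every $l$, and hence
$m_0\le2C_\delta S$. This bound does not depend on $y$, so
$z\in C^2_x(\Q_T;\Lg)$.
\end{proof}

\end{document}
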